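\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{\textsc{#1}}\\
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabularx}\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rexp}{\mathbb{R}_{\exp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}

\title{Information Inequalities With Bounded Cardinalities\\ and Tarski's Exponential Function Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that deciding conditional information inequalities for random variables with given cardinalities is Turing equivalent to Tarski's exponential function problem, that is, to deciding the full first-order theory of the real exponential field. The equivalence already holds for max-inequalities between binary variables, and for binary conditional independence implication once premises of the form $H(X_A)=H(X_B)$ are allowed. Even a complete proof system for one of these problems would solve Tarski's problem. We also prove two unconditional results. The smallest counterexample to a max-inequality on $n$ binary variables can have size a tower of exponentials of height $\Omega(n)$. The logarithm is not existentially definable from entropy, so the equivalence cannot be obtained by expressing the exponential function through information constraints.
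\end{abstract}

\section{Introduction}
A conditional information inequality says that some linear inequalities between the joint entropies of random variables $X_1,\ldots,X_n$ imply another one. Such statements occur in converse coding theorems, secret sharing and database theory~\cite{khamis}. They include the implications between conditional independence (CI) statements, since a CI statement is an equation $I(X;Y|Z)=0$. Over arbitrary finite alphabets, none of the basic problems of this kind is decidable. This was shown for CI implication by Li~\cite{li2023} and by K\"uhne and Yashfe~\cite{kuhne}, and two recent preprints show it for a single unconditional inequality~\cite{bag1,bag2}.

The natural way to recover decidability is to bound the cardinalities. For CI implication this works: the statements become polynomial equations in finitely many probabilities, and Tarski's procedure for the real field applies~\cite{tarski,niepert}. Makowski~\cite{makowski} proved that the resulting problem, which lies in EXPSPACE, is co-NEXPTIME-hard even for binary variables.

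For general information inequalities the logarithms remain. Abo Khamis, Kolaitis, Ngo and Suciu~\cite{khamis} point out that they could be handled by a decision procedure for the real exponential field $\Rexp=(\R,+,\cdot,<,\exp)$. Whether such a procedure exists is Tarski's exponential function problem~\cite{tarski}, which is still open. Macintyre and Wilkie~\cite{mw} showed that a positive answer follows from Schanuel's conjecture, and that it is equivalent to a statement they call the weak Schanuel conjecture. An information inequality, however, looks far simpler than a general sentence about $\Rexp$. It has no quantifier alternation and no nested exponentials, and it is linear in the entropies. One could therefore hope for a special-purpose algorithm, or at least for a complete system of axioms.

In this paper we show that either would decide the whole theory of $\Rexp$. This holds even for binary variables, and even if the only statements added to the CI implication problem are equalities between entropies. To our knowledge, no such converse was known.

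It is tempting to prove this by defining the logarithm from the entropy function with auxiliary variables. We show that this is impossible. Our reduction instead uses secants of the entropy function, which give strict upper and lower bounds on logarithms. The existence of an exact solution to an exponential equation is then certified by the \emph{validity} of finitely many inequalities. This yields a recursive enumeration, which is what the work of Macintyre and Wilkie requires.

We do not settle Tarski's problem, so we do not determine whether the bounded problem is decidable. Our lower bound also needs several linear forms, and the case of a single unconditional inequality with bounded cardinalities remains open.

\section{Problem statement}
Entropies are measured in bits, and $X_A$ is the tuple $(X_i)_{i\in A}$. A variable is \emph{binary} if it takes at most two values. An \emph{entropy form} is an expression $L=\sum_A c_AH(X_A)$ with integer coefficients, where $A$ ranges over subsets of $\{1,\ldots,n\}$. We consider one general problem and two restricted ones.

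\problem{Bounded Conditional Inequality}
{Positive integers $K_1,\ldots,K_n$ and entropy forms $L_0,\ldots,L_m$.}
{Does $(L_1\ge0\land\dots\land L_m\ge0)\Rightarrow L_0\ge0$ hold whenever each $X_i$ takes at most $K_i$ values?}

\problem{Binary Max-Inequality}
{Entropy forms $L_1,\ldots,L_m$.}
{Does $\max(L_1,\ldots,L_m)\ge0$ hold for all binary $X_1,\ldots,X_n$?}

\problem{Binary CI Implication With Equal Entropies}
{A list of premises, each of the form $I(X_A;X_B|X_C)=0$ or $H(X_A)=H(X_B)$, and a conclusion which is a CI statement.}
{Do the premises imply the conclusion for all binary $X_1,\ldots,X_n$?}

An instance is \emph{valid} if the answer is positive. Write $\Th(\Rexp)$ for the set of first-order sentences true in $\Rexp$. Our main result is the following.

\begin{theorem}\label{thm:main}
Each of the three problems is Turing equivalent to $\Th(\Rexp)$. Moreover, if the valid instances of any one of them are recursively enumerable, then $\Th(\Rexp)$ is decidable.
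\end{theorem}

By~\cite{mw}, each problem is therefore decidable if and only if the weak Schanuel conjecture holds. The second part of the theorem applies to every sound and complete proof system whose proofs can be checked by an algorithm.

The other obvious route to decidability is a bound on the size of counterexamples. A \emph{table} is a nonempty finite multiset of rows from $\{0,1\}^n$, which we identify with its empirical distribution. The counterexamples to a max-inequality form an open set, so an invalid instance is always violated by a table.

\begin{corollary}\label{cor:size}
$\Th(\Rexp)$ is decidable if and only if some computable function of the instance bounds the number of rows in the smallest table violating an invalid instance of \textsc{Binary Max-Inequality}.
\end{corollary}

No elementary function gives such a bound. Let $\mathrm{tow}(0)=2$ and $\mathrm{tow}(k+1)=2^{\mathrm{tow}(k)}$.

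\begin{theorem}\label{thm:tower}
For every $k\ge1$ there is an invalid max-inequality on $4k+7$ binary variables, with $O(k)$ forms and coefficients of absolute value $O(k^2)$, such that every counterexample gives some outcome a positive probability below $1/\mathrm{tow}(k)$. In particular, every violating table has more than $\mathrm{tow}(k)$ rows.
\end{theorem}

Let $h(p)=-p\log_2p-(1-p)\log_2(1-p)$ be the binary entropy function, extended by $0$ outside $(0,1)$. The last result explains why the proof of Theorem~\ref{thm:main} is indirect.

\begin{theorem}\label{thm:undef}
There is no nonempty open interval on which the graph of the logarithm is existentially definable in $(\R,+,\cdot,<,h)$, even with real parameters.
\end{theorem}

We concentrate on Theorem~\ref{thm:main}. Corollary~\ref{cor:size} and Theorem~\ref{thm:tower} are proved in Section~\ref{sec:size}, and Theorem~\ref{thm:undef} in Section~\ref{sec:undef}.

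The reduction passes through two intermediate problems. Let
\[
\mathcal E_n=\mathbb{Q}[x_1,\ldots,x_n,e^{x_1},\ldots,e^{x_n}]
\]
be the ring of \emph{exponential polynomials}. For $T\subseteq\{1,\ldots,d\}$ write $p^T=\prod_{i\in T}p_i$. A function on $(0,1)^d$ is \emph{simple} if it has the form
\begin{equation}\label{eq:simple}
\varphi(p)=\sum_Tc_T\,p^T+\sum_{i}c'_i\,h(p_i),\qquad c_T,c'_i\in\mathbb Z.
\end{equation}

\problem{Strict Exponential System}
{Exponential polynomials $g_1,\ldots,g_m\in\mathcal E_n$.}
{Is there $x\in\R^n$ with $g_j(x)>0$ for all $j$?}

\problem{Strict Entropy System}
{Simple functions $\varphi_1,\ldots,\varphi_m$ of $d$ variables.}
{Is there $p\in(0,1)^d$ with $\varphi_j(p)>0$ for all $j$?}

The first part of the reduction leads from $\Th(\Rexp)$ to \textsc{Strict Entropy System} and involves no random variables. The second part leads from there to the complement of \textsc{Binary Max-Inequality}. Section~\ref{sec:ci} treats the other two problems. All reductions are computable, and we make no claim about their running time.

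\section{First part of the reduction}
We use two published results.

\begin{fact}[Macintyre and Wilkie~\cite{mw}]\label{fact:mw}
There is a recursive set of sentences true in $\Rexp$ which, together with the existential sentences true in $\Rexp$, axiomatizes $\Th(\Rexp)$.
\end{fact}

\begin{fact}[{Wilkie~\cite[Theorem 5.1]{wilkie}, see also~\cite{mw}}]\label{fact:wilkie}
If $g\in\mathcal E_n$ has a real zero, then there are $f_1,\ldots,f_n\in\mathcal E_n$ and $\alpha\in\R^n$ such that $g(\alpha)=f_1(\alpha)=\dots=f_n(\alpha)=0$ and the Jacobian matrix of $(f_1,\ldots,f_n)$ is invertible at $\alpha$.
\end{fact}

Both facts are unconditional.

\subsection*{Certifying zeros by unsolvable systems}
Macintyre and Wilkie use their conjecture to verify that $g$ vanishes at the point $\alpha$ of Fact~\ref{fact:wilkie}. We follow their strategy, but carry out this verification with an inequality.

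\begin{lemma}\label{lem:cert}
If the unsolvable instances of \textsc{Strict Exponential System} are recursively enumerable relative to an oracle, then $\Th(\Rexp)$ is decidable relative to that oracle.
\end{lemma}

\begin{proof}
A complete theory with a recursively enumerable set of axioms is decidable, and this holds relative to any oracle. By Fact~\ref{fact:mw}, it suffices to enumerate the true existential sentences. Each existential sentence can be effectively rewritten as $\exists x\;g(x)=0$ with $g\in\mathcal E_n$ for some $n$. To do so, name all subterms by new variables, eliminate negations, replace $t>0$ by $ty^2-1=0$ with a new variable $y$, and combine equations by products and sums of squares.

A \emph{certificate} for $g$ consists of $f_1,\ldots,f_n\in\mathcal E_n$, rationals $a_i<b_i$, and positive rationals $\tau$ and $c$, such that none of the following $2n+1$ systems has a solution in the open box $\prod_i(a_i,b_i)$:
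\begin{align}
&x_i<a_i+\tau\ \land\ f_i(x)>0 &&(i=1,\ldots,n),\label{eq:left}\\
&x_i>b_i-\tau\ \land\ f_i(x)<0 &&(i=1,\ldots,n),\label{eq:right}\\
&g(x)^2>c\sum\nolimits_if_i(x)^2.\label{eq:dom}
\end{align}
Together with the inequalities defining the box, these are strict exponential systems. Certificates can therefore be enumerated with the oracle. It remains to show that $g$ has a zero if and only if it has a certificate. Write $F=(f_1,\ldots,f_n)$ and $B=\prod_i[a_i,b_i]$.

Suppose that a certificate is given. By continuity, $f_i\le0$ on the face $x_i=a_i$ of $B$, $f_i\ge0$ on the face $x_i=b_i$, and $g^2\le c\sum_if_i^2$ on $B$. The Poincar\'e--Miranda theorem~\cite{miranda} states that a continuous map with these signs on the faces has a zero in $B$. At this zero of $F$ we also have $g=0$.

Conversely, suppose that $g$ has a zero, and take $F$ and $\alpha$ from Fact~\ref{fact:wilkie}. Multiply $F$ by a rational matrix close to the inverse of its Jacobian matrix at $\alpha$. Then, in the maximum norm,
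\[
\|F(x)-(x-\alpha)\|\le\tfrac14\|x-\alpha\|
\qquad\text{whenever }\|x-\alpha\|\le2r,
\]
for some $r>0$. Choose rationals $a_i,b_i$ such that $\alpha_i-a_i$ and $b_i-\alpha_i$ lie in $[r,2r]$. We get $f_i\le-r/2$ on the face $x_i=a_i$ and $f_i\ge r/2$ on the face $x_i=b_i$. By uniform continuity, \eqref{eq:left} and \eqref{eq:right} are unsolvable for small $\tau$. Furthermore $\|F(x)\|\ge\frac34\|x-\alpha\|$ on $B$, while $g$ is Lipschitz on $B$ and vanishes at $\alpha$. Hence \eqref{eq:dom} is unsolvable for large $c$.
\end{proof}

\subsection*{Replacing numbers by brackets}
A strict inequality can be checked from upper and lower bounds on its arguments. We need a way of doing this with finitely many strict polynomial inequalities.

Let $P(v,w)$ be a polynomial of degree at most $D$ in each of $w_1,\ldots,w_k$, where $v$ is a possibly empty tuple of further variables. Let $\tilde P$ be obtained by replacing the power $w_i^e$ in each monomial by the product $w_{i,1}\cdots w_{i,e}$ of new variables. Introduce variables $\ell_{i,a}$ and $r_{i,a}$ for $i\le k$ and $a\le D$. The \emph{corner system} of $P$ consists of all inequalities $\tilde P>0$ in which each $w_{i,a}$ is replaced by either $\ell_{i,a}$ or $r_{i,a}$.

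\begin{lemma}\label{lem:corner}
Finitely many polynomials $P_j$ are all positive at a point $(v,w)$ if and only if there are numbers $\ell_{i,a}<w_i<r_{i,a}$ which, together with $v$, satisfy all their corner systems. In that case these numbers can be chosen arbitrarily close to the corresponding $w_i$.
\end{lemma}

\begin{proof}
The polynomial $\tilde P_j$ is affine in each $w_{i,a}$ separately. Its minimum over the box $\prod_{i,a}[\ell_{i,a},r_{i,a}]$ is thus attained at a corner. The box contains the point $w_{i,a}=w_i$, where $\tilde P_j=P_j(v,w)$. This proves one direction, and the rest follows from continuity.
\end{proof}

We call $\ell_{i,a}$ and $r_{i,a}$ \emph{brackets} for $w_i$.

\subsection*{Secants of the entropy function}
Put $\lambda=\ln2$. We have $h'(p)=\log_2\frac{1-p}{p}$, and for $|\delta|\le1$,
\[
2\lambda\Big(1-h\big(\tfrac{1+\delta}2\big)\Big)=\sum_{k\ge1}\frac{\delta^{2k}}{k(2k-1)}.
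\]
The coefficients of this series are at most $1$ and sum to $2\lambda$. Consequently
\begin{align}
\delta^2\le2\lambda\Big(1-h\big(\tfrac{1+\delta}2\big)\Big)&\le\frac{\delta^2}{1-\delta^2}&&(|\delta|<1),\label{eq:taylor}\\
1-h\big(\tfrac{1+\delta}2\big)&\le\delta^2&&(|\delta|\le1).\label{eq:square}
\end{align}

\begin{lemma}\label{lem:secant}
Let $p\in(0,1)$ and $\ell,r\in\R$. With $q$ ranging over $(0,1)$, we have
\begin{align*}
\ell<h'(p)&\iff\exists q:\ q>p\ \land\ h(q)-h(p)>\ell\,(q-p),\\
r>h'(p)&\iff\exists q:\ q<p\ \land\ h(p)-h(q)<r\,(p-q),\\
\ell<\lambda&\iff\exists q:\ 2\ell\,(1-h(q))<(2q-1)^2,\\
r>\lambda&\iff\exists q:\ 8r\,q(1-q)\,(1-h(q))>(2q-1)^2.
\end{align*}
\end{lemma}

\begin{proof}
Since $h$ is concave, the secants to the right of $p$ have slope at most $h'(p)$, and those to the left have slope at least $h'(p)$. In both cases the slopes converge to $h'(p)$ as $q\to p$. This gives the first two equivalences.

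For the other two, put $\delta=2q-1$, so that $4q(1-q)=1-\delta^2$. By \eqref{eq:taylor}, the right-hand sides fail when $\ell\ge\lambda$ and when $r\le\lambda$, respectively. Also by \eqref{eq:taylor}, the ratio $2(1-h(q))/\delta^2$ tends to $1/\lambda$ as $\delta\to0$. So in the remaining cases any sufficiently small $\delta\ne0$ is a witness.
\end{proof}

\subsection*{Final conversion}
\begin{lemma}\label{lem:first}
\textsc{Strict Exponential System} many-one reduces to \textsc{Strict Entropy System}.
\end{lemma}

\begin{proof}
The substitution $p_i=1/(1+e^{x_i})$ is a bijection from $\R^n$ onto $(0,1)^n$, under which
\[
x_i=\lambda\,h'(p_i),\qquad e^{x_i}=\frac{1-p_i}{p_i}.
\]
After clearing the positive denominators, the given system reads
\[
P_j\big(p,\,h'(p_1),\ldots,h'(p_n),\,\lambda\big)>0\qquad(j=1,\ldots,m)
\]
for rational polynomials $P_j$. Apply Lemma~\ref{lem:corner} with $v=p$ and $w=(h'(p_1),\ldots,h'(p_n),\lambda)$. Express each condition on a bracket by Lemma~\ref{lem:secant}, using a new unknown $q\in(0,1)$ every time. The brackets range over $\R$, but none of them is an argument of $h$. We may therefore replace each of them by $\frac1{1-t}-\frac1t$ with a new unknown $t\in(0,1)$, and clear the denominators again. We obtain a system which is solvable if and only if the original one is, and which has the form
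\[
Q_j\big(z_1,\ldots,z_k,\tfrac12h(z_1),\ldots,\tfrac12h(z_k)\big)>0,\qquad z\in(0,1)^k,
\]
for rational polynomials $Q_j$.

Now apply Lemma~\ref{lem:corner} to all $2k$ arguments of the $Q_j$. These arguments lie in $(0,1)$, so the new brackets may be required to lie in $(0,1)$ too. The corner systems are affine in each bracket separately. The conditions on the brackets have the form $\ell<z_i<r$ or $2\ell<h(z_i)<2r$. After multiplication by a positive integer, each of these inequalities says that a simple function is positive.
\end{proof}

\section{Second part of the reduction}
Given a strict entropy system, we construct a max-inequality on binary variables which is invalid exactly when the system is solvable. A counterexample to a max-inequality satisfies only strict inequalities. We thus cannot impose any independence or functional dependence exactly, and the construction has to control its own errors.

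\subsection{Preliminaries}
We use the standard estimates
\begin{equation}\label{eq:hbounds}
e\le h(e)\quad(0\le e\le\tfrac12),\qquad h(e)\le2\sqrt e\quad(0\le e\le1).
\end{equation}
The first has the following consequence. If $Y$ is binary and $y(z)$ is a most likely value of $Y$ given $Z=z$, then
\begin{equation}\label{eq:guess}
\Prob(Y\ne y(Z))\le H(Y|Z).
\end{equation}
We also use Pinsker's inequality~\cite{cover} in a weak form: if $\sum_iH(Z_i)-H(Z_1,\ldots,Z_k)\le\varepsilon$, then the joint distribution of the $Z_i$ is within total variation distance $\sqrt\varepsilon$ of the product of its marginals.

\subsection{Overview of the construction}
Let the unknowns of the system be $p_1,\ldots,p_d$, and add one more unknown $p_0$. We use the $2d+5$ binary variables
\[
U,\ V,\ W,\qquad S_0,\ldots,S_d,\qquad Y_0,\ldots,Y_d,
\]
and write $S=(S_0,\ldots,S_d)$. For $p\in(0,1)^{d+1}$, the \emph{intended distribution} is the following. The variables $U,V,S_0,\ldots,S_d$ are independent, $U$ and $V$ are fair bits, and
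\[
\Prob(S_i=0)=p_i,\qquad W=U\oplus V,\qquad Y_i=S_i\,U.
\]

Section~\ref{sec:unit} forces $U$ to be almost fair, so that $H(U)$ can stand for the constant $1$. Section~\ref{sec:monomials} represents the monomials $p^T$ by conditional entropies. The error is of order $\sqrt\Pi$, where $\Pi$ is a nonnegative entropy form that vanishes on the intended distributions. In Section~\ref{sec:final} we require all inequalities of the system to hold with the margin $\mu=2p_0-1$. The quantity $1-H(S_0)$ is of order $\mu^2$. A linear comparison between it and $\Pi$ will therefore keep the error below the margin, however small the margin is.

\subsection{The unit of entropy}\label{sec:unit}
Define the nonnegative entropy form
\[
\Theta=I(U;V)+I(U;W)+I(V;W)+H(U|V,W)+H(V|U,W)+H(W|U,V).
\]
Zhang and Yeung~\cite{zy} showed that $\Theta=0$ forces $U,V,W$ to be uniform on supports of equal size. This is also the starting point of the constructions in~\cite{li2022,makowski}. We need a quantitative version, whose proof is deferred to Section~\ref{sec:stability}.

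\begin{lemma}\label{lem:unit}
There is a positive integer $\kappa$ such that all binary $U,V,W$ satisfy
\[
\min\big(H(U),\,1-H(U)\big)\le\kappa\,\Theta.
\]
\end{lemma}

We fix such a $\kappa$. It does not depend on the input of the reduction.

\subsection{Monomials}\label{sec:monomials}
Define the entropy forms
\begin{align*}
\Lambda&=\Big(H(U)+\sum_{i=0}^dH(S_i)-H(U,S)\Big)+\sum_{i=0}^dH(Y_i|S_i,U),\\
M_T&=H(U|S_T,Y_T)\qquad(T\subseteq\{0,\ldots,d\}).
\end{align*}
The bracketed term and each conditional entropy in $\Lambda$ are nonnegative. In the intended distribution $\Lambda=0$. Moreover $M_T=p^T$ there, because $U$ stays hidden if $S_i=0$ for all $i\in T$ and is revealed otherwise. This way of turning a probability into a conditional entropy is a simplified form of Li's switch construction~\cite{li2022}. The next lemma shows that it is robust.

\begin{lemma}\label{lem:round}
Consider any distribution of the binary variables with $\varepsilon:=1-H(U)+\Lambda\le1$. There are $p_0,\ldots,p_d\in[0,1]$ such that:
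\begin{enumerate}
\item if $0<p_i<1$, then $p_i$ is the probability of a value of $S_i$, and so $H(S_i)=h(p_i)$;
\item $|M_T-p^T|\le(2d+4)\sqrt\varepsilon$ for all $T\subseteq\{0,\ldots,d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_i(s,u)$ be a most likely value of $Y_i$ given $S_i=s$ and $U=u$, chosen arbitrarily if this event has probability zero. Put
\[
A_i=\{s\in\{0,1\}:y_i(s,0)=y_i(s,1)\},\qquad p_i=\Prob(S_i\in A_i).
\]
The first claim is immediate. We prove the second in three steps.

First, let $Y'_i=y_i(S_i,U)$ and $E_i=Y_i\oplus Y'_i$. By \eqref{eq:guess} we have $\Prob(E_i=1)\le\varepsilon$, so $H(E_i)\le2\sqrt\varepsilon$ by \eqref{eq:hbounds}. Let $M'_T=H(U|S_T,Y'_T)$. Both $M_T$ and $M'_T$ lie between $H(U|S_T,Y_T,Y'_T)$ and this number plus $H(E_T)$. Hence
\[
|M_T-M'_T|\le2(d+1)\sqrt\varepsilon.
\]

Second, let $A_T=\prod_{i\in T}A_i$. Given $S_T=s$, the tuple $Y'_T$ is constant if $s\in A_T$ and determines $U$ otherwise. Thus $M'_T=\sum_{s\in A_T}\Prob(S_T=s)\,H(U|S_T=s)$. Each of the entropies $H(U|S_T=s)$ is at most $1$, so
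\[
0\le\Prob(S_T\in A_T)-M'_T\le1-H(U|S_T)\le1-H(U|S)\le1+\sum_iH(S_i)-H(U,S)\le\varepsilon.
\]

Third, $H(U,S)\le H(U)+H(S)$ gives $\sum_iH(S_i)-H(S)\le\Lambda\le\varepsilon$. By Pinsker's inequality,
\[
|\Prob(S_T\in A_T)-p^T|\le\sqrt\varepsilon.
\]
Adding the three bounds and using $\varepsilon\le\sqrt\varepsilon$ completes the proof.
\end{proof}

\subsection{Final construction}\label{sec:final}
Let $\varphi_1,\ldots,\varphi_m$ be the given simple functions of $p_1,\ldots,p_d$. We may assume that the list contains $p_i$ and $1-p_i$ for $i=1,\ldots,d$. With a simple function \eqref{eq:simple} we associate the entropy form
\[
[\varphi]=\sum_Tc_TM_T+\sum_ic'_iH(S_i).
\]
In particular, the margin $\mu=2p_0-1$ gives $[\mu]=2M_{\{0\}}-M_\varnothing$. Choose an integer $N\ge3$ which bounds $\sum_T|c_T|$ for every $\varphi_j$. Put $C=16N^2(2d+4)^2$ and $\Pi=\kappa\Theta+\Lambda$, and consider the conditions
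\begin{align}
[\varphi_j]-[\mu]&>0\qquad(j=1,\ldots,m),\label{eq:c1}\\
[\mu]&>0,\label{eq:c2}\\
H(U)-H(S_0)-C\,\Pi&>0.\label{eq:c3}
\end{align}
The reduction outputs the max-inequality whose $m+2$ forms are the negatives of these left-hand sides. Its counterexamples are exactly the binary distributions satisfying \eqref{eq:c1}--\eqref{eq:c3}.

\begin{theorem}\label{thm:repr}
The constructed max-inequality is invalid if and only if the system $\varphi_1>0,\ldots,\varphi_m>0$ has a solution in $(0,1)^d$. Moreover, every counterexample yields a solution in which each $p_i$ is the probability of a value of $S_i$.
\end{theorem}

\begin{proof}
Given a solution, choose $p_0\in(\frac12,1)$ so that $\mu=2p_0-1$ is smaller than all the values $\varphi_j(p)$. In the intended distribution we have $\Pi=0$, $[\varphi_j]=\varphi_j(p)$, $[\mu]=\mu$ and $H(U)-H(S_0)=1-h(p_0)>0$. So this distribution is a counterexample.

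Conversely, take any counterexample. Condition \eqref{eq:c3} gives $\kappa\Theta\le\Pi<H(U)$. By Lemma~\ref{lem:unit}, we must then have $1-H(U)\le\kappa\Theta$. Using \eqref{eq:c3} once more,
\[
\varepsilon=1-H(U)+\Lambda\le\Pi<\frac{1-H(S_0)}{C}\le1.
\]
Take $p_0,\ldots,p_d$ from Lemma~\ref{lem:round} and let $\mu=2p_0-1$. We have $1-H(S_0)\le\mu^2$. Indeed, this is \eqref{eq:square} if $0<p_0<1$, and otherwise $\mu^2=1$. Therefore $\varepsilon<\mu^2/C$, and for every $T$,
\begin{equation}\label{eq:err}
|M_T-p^T|<\frac{|\mu|}{4N}.
\end{equation}
Since $N\ge3$, it follows that $|[\mu]-\mu|<|\mu|/4$. Together with \eqref{eq:c2}, this gives $\mu>0$ and $[\mu]>3\mu/4$.

If $\varphi_j$ has no terms involving $h$, then \eqref{eq:err} and \eqref{eq:c1} yield
\begin{equation}\label{eq:margin}
\varphi_j(p)\ge[\varphi_j]-\mu/4>[\mu]-\mu/4>0.
\end{equation}
Applied to the functions $p_i$ and $1-p_i$, this shows that $0<p_i<1$ for $i=1,\ldots,d$. By the first claim of Lemma~\ref{lem:round}, each such $p_i$ is the probability of a value of $S_i$, and $H(S_i)=h(p_i)$ holds exactly. The terms involving $h$ thus contribute no error, and \eqref{eq:margin} holds for every $j$.
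\end{proof}

\section{Stability of the fair bit}\label{sec:stability}
\begin{proof}[Proof of Lemma~\ref{lem:unit}]
Suppose that no $\kappa$ works. Then there is a sequence of distributions on $\{0,1\}^3$ whose $k$-th member satisfies
\begin{equation}\label{eq:contra}
\min\big(H(U),1-H(U)\big)>k\,\Theta.
\end{equation}
In particular $\Theta\to0$. Pass to a convergent subsequence. In the limit $\Theta=0$, so by~\cite{zy} the three variables are either all fair or all constant.

\emph{The limit variables are fair.} Being pairwise independent and each determined by the other two, they can be relabeled by $\pm1$ so that $UVW=1$ in the limit. Far enough along the sequence, $uv$ is the most likely value of $W$ given $U=u$ and $V=v$. By \eqref{eq:guess} we get $\Prob(UVW=-1)\le\Theta$, and so $|\Ex U-\Ex(VW)|\le2\Theta$. Pinsker's inequality gives $|\Ex(VW)-\Ex V\,\Ex W|\le2\sqrt\Theta$. Both estimates hold for every permutation of the variables. Hence $b=\max(|\Ex U|,|\Ex V|,|\Ex W|)$ satisfies
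\[
b\le b^2+2\Theta+2\sqrt\Theta.
\]
Eventually $b\le\frac12$ and $\Theta\le1$, so that $b\le8\sqrt\Theta$. By \eqref{eq:square} we obtain $1-H(U)\le b^2\le64\,\Theta$, contradicting \eqref{eq:contra}.

\emph{The limit variables are constant.} Relabel so that the limit is concentrated on $(0,0,0)$. Let $t=\Prob((U,V,W)\ne(0,0,0))$. Then $t\to0$, and $t>0$ by \eqref{eq:contra}. For a subtuple $Z$ of $(U,V,W)$, let $t_Z\le t$ be the probability that $Z$ is not all zero. We have
\[
H(Z)=h(t_Z)+O(t_Z)=t_Z\log_2(1/t_Z)+O(t)=t_Z\log_2(1/t)+O(t),
\]
where the last step uses $0\le t_Z\log_2(t/t_Z)\le t$. It follows that $I(U;V)+I(U;W)+H(U|V,W)$ equals
\[
\big(\Prob(U=V=1)+\Prob(U=W=1)+\Prob(U=1,\,V=W=0)\big)\log_2(1/t)+O(t).
\]
The sum in parentheses is at least $\Prob(U=1)$. The same computation applies with $V$ or $W$ in the role of $U$, and one of the three variables equals $1$ with probability at least $t/3$. Therefore
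\[
\Theta\ge\tfrac13\,t\log_2(1/t)-O(t),\qquad\text{while}\qquad H(U)\le t\log_2(1/t)+O(t).
\]
Eventually $H(U)\le4\Theta$, which again contradicts \eqref{eq:contra}.
\end{proof}

\section{Conversion to CI statements}\label{sec:ci}
We now remove the linear combinations. Sums of entropies are simulated by joint entropies of independent tuples.

\begin{lemma}\label{lem:ci}
\textsc{Binary Max-Inequality} many-one reduces to \textsc{Binary CI Implication With Equal Entropies}. All CI statements in the output have the form $I(X_A;X_B)=0$ with $A$ and $B$ disjoint.
\end{lemma}

\begin{proof}
Let $L_1,\ldots,L_m$ be forms in $X_1,\ldots,X_n$. Add a binary variable $Z$. For each $j$ add a tuple $R_j$ of binary variables, of length greater than $n$ times the sum of the absolute values of the coefficients of $L_j$. The entropy of a tuple of $r$ binary variables can be any number in $[0,r]$. The max-inequality is thus invalid if and only if the equations
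\begin{equation}\label{eq:slack}
L_j+H(Z)+H(R_j)=0\qquad(j=1,\ldots,m)
\end{equation}
have a solution with $H(Z)>0$.

Move the negative terms to the right and repeat terms according to their coefficients. Each equation then takes the form
\[
H(G_1)+\dots+H(G_a)=H(G_{a+1})+\dots+H(G_b)
\]
for some tuples $G_t$ of variables. For each $t$ introduce a tuple $G'_t$ of new binary variables, as long as $G_t$. Replace the equation by the premises
\begin{align*}
&H(G'_t)=H(G_t)&&(1\le t\le b),\\
&I(G'_t;G'_1,\ldots,G'_{t-1})=0&&(2\le t\le b),\\
&H(G'_1,\ldots,G'_a)=H(G'_{a+1},\ldots,G'_b).
\end{align*}
They imply the equation, because the $G'_t$ are mutually independent. Conversely, if the equation holds, they are satisfied by independent tuples $G'_t$ distributed as $G_t$.

Finally, add a binary variable $Z'$ which occurs in no premise, and let the conclusion be $I(Z;Z')=0$. If $H(Z)=0$ the conclusion holds, and otherwise it fails for $Z'=Z$. So the implication is invalid exactly when \eqref{eq:slack} has a solution with $H(Z)>0$.
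\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the following sets many-one reduces to the next:
\begin{enumerate}
\item the unsolvable instances of \textsc{Strict Exponential System};
\item the valid instances of \textsc{Binary Max-Inequality};
\item the valid instances of \textsc{Binary CI Implication With Equal Entropies};
\item the valid instances of \textsc{Bounded Conditional Inequality};
\item $\Th(\Rexp)$.
\end{enumerate}
The first reduction is given by Lemma~\ref{lem:first} and Theorem~\ref{thm:repr}, and the second by Lemma~\ref{lem:ci}. For the third, write a CI statement as $-I(X_A;X_B|X_C)\ge0$ and an equality as two inequalities. The fourth is the observation of~\cite{khamis}: quantify over the $K_1\cdots K_n$ probabilities and use the definability of $p\log_2p$ in $\Rexp$.

Hence the sets 2, 3 and 4 all reduce to $\Th(\Rexp)$. If one of them is recursively enumerable relative to an oracle, then so is set 1, and by Lemma~\ref{lem:cert} the oracle decides $\Th(\Rexp)$. Taking the set itself as the oracle gives the Turing equivalence. Taking the empty oracle gives the second claim.
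\end{proof}

\section{Size of counterexamples}\label{sec:size}
\begin{proof}[Proof of Corollary~\ref{cor:size}]
On a table with $t$ rows, $2^{tL}$ is a rational number that can be computed exactly, for every entropy form $L$. We can therefore test whether a given table is a counterexample. A computable bound on $t$ makes \textsc{Binary Max-Inequality} decidable, and Theorem~\ref{thm:main} applies. Conversely, if $\Th(\Rexp)$ is decidable, we compute the bound by deciding the instance and, if it is invalid, searching for a violating table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Consider the following strict entropy system in the $d=2k+1$ unknowns $a_0,\ldots,a_k$ and $b_1,\ldots,b_k$:
\[
1-2a_0>0,\qquad h(a_i)-b_i>0,\qquad a_{i-1}b_i-2a_i>0\qquad(i=1,\ldots,k).
\]
A suitable $b_i$ exists if and only if $h(a_i)/a_i>2/a_{i-1}$. Since $h(a)/a\to\infty$ as $a\to0$, the system is solvable.

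On the other hand, $h(a)/a\le\log_2(1/a)+2$. So in any solution, $1/a_{i-1}>2$ implies
\[
\log_2(1/a_i)>2/a_{i-1}-2>1/a_{i-1}.
\]
By induction, $1/a_k>\mathrm{tow}(k)$.

Apply the construction of Section~\ref{sec:final} with $N=3$. It uses $2d+5=4k+7$ variables and $O(k)$ forms, and its coefficients are $O(C)=O(k^2)$. By Theorem~\ref{thm:repr}, the result is invalid. By the same theorem, every counterexample has an event whose probability is the coordinate $a_k$ of a solution. This event contains the required outcome.
\end{proof}

Nothing similar happens for CI implication. There the counterexamples on $n$ binary variables form a semialgebraic set, defined by polynomials of degree at most two in $2^n$ unknowns. The usual bounds for such sets~\cite{basu} give a counterexample whose nonzero probabilities are at worst triply exponentially small in $n$.

\section{The logarithm is not existentially definable}\label{sec:undef}
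By the chain rule, the entropy of a distribution on a fixed finite set can be computed from its probabilities using field operations and $h$. Theorem~\ref{thm:undef} therefore covers every system of information constraints with bounded cardinalities, even when combined with polynomial constraints on the probabilities.

The reason behind the theorem is the identity $u\cdot\frac{u'}u+(1-u)\cdot\frac{(1-u)'}{1-u}=0$. It restricts the linear combinations of logarithms that entropies can produce. The same identity underlies Cathelineau's work on the infinitesimal dilogarithm~\cite{cathelineau}. We combine it with a result of Ax.

Let $\mathcal M$ be the field of fractions of the real analytic functions on an open interval. Let $\Omega$ be the $\mathcal M$-vector space of K\"ahler differentials of $\mathcal M$ over $\R$, with its universal derivation $\mathrm d$. For a positive analytic function $v$, put
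\[
\theta(v)=\mathrm d(\ln v)-\frac{\mathrm dv}{v}\in\Omega.
\]
Then $\theta(vw)=\theta(v)+\theta(w)$, and $\theta$ vanishes on constants.

\begin{fact}[{Ax~\cite[proof of Theorem 3]{ax}}]\label{fact:ax}
If positive analytic functions $v_1,\ldots,v_m$ are multiplicatively independent modulo constants, then $\theta(v_1),\ldots,\theta(v_m)$ are linearly independent over $\mathcal M$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:undef}]
Since parameters are allowed, we may work with $\ln$ and with $\eta=\lambda h$. Suppose that an existential formula defines $y=\ln x$ on an interval. After naming subterms and splitting into cases, the graph is a finite union of projections of sets of the form
\[
\Sigma=\{P=0,\ Q_1>0,\ldots,Q_s>0\}\cap\{z_i=\eta(u_i)\text{ for }i=1,\ldots,k\}.
\]
Here $P$ and the $Q_j$ are real polynomials, $x,y,u_i,z_i$ are among the coordinates, and the inequalities include $x>0$ and $0<u_i<1$. The structure $\Rexp$ is o-minimal~\cite{wilkie}, so it has definable choice, and its definable functions are piecewise analytic~\cite{vdd}. Hence one of the sets $\Sigma$ contains an analytic curve $\gamma$, parametrized by the coordinate $x$ on a smaller interval. We will find a point of $\Sigma$ with $y\ne\ln x$.

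Let $\mathcal Z$ be the Zariski closure of $\gamma$. It is irreducible because $\gamma$ is analytic. Restriction to $\gamma$ identifies its function field with a subfield $\mathcal K$ of $\mathcal M$. The polynomial $P$ vanishes on $\mathcal Z$. Near the curve, $\Sigma$ thus contains all points of $\mathcal Z$ at which the functions
\[
F_i=z_i-\eta(u_i)\qquad(i=1,\ldots,k)
\]
vanish. Put also $F_0=y-\ln x$. With these functions we associate the following elements of $\Omega$, where all coordinates are regarded as functions along $\gamma$:
\begin{align*}
\omega_0&=\mathrm dy-\frac{\mathrm dx}x=\theta(x),\\
\omega_i&=\mathrm dz_i-\eta'(u_i)\,\mathrm du_i=-u_i\,\theta(u_i)-(1-u_i)\,\theta(1-u_i).
\end{align*}
The last equality follows by applying $\mathrm d$ to $z_i=-u_i\ln u_i-(1-u_i)\ln(1-u_i)$.

Modulo positive constants, the functions $x$, $u_i$ and $1-u_i$ generate a finitely generated torsion-free abelian group. Let $v_1,\ldots,v_m\in\mathcal K$ be products of their integer powers which form a basis of it. Expanding $u_i$ and $1-u_i$ in this basis, we find $\tau_{ij},\rho_i\in\mathcal K$ such that for $i\ge1$,
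\begin{equation}\label{eq:expand}
\omega_i=-\sum_j\tau_{ij}\,\theta(v_j),\qquad F_i=\rho_i+\sum_j\tau_{ij}\ln v_j.
\end{equation}
The second identity holds on $\mathcal Z$ near the curve, since the multiplicative relations used are identities in $\mathcal K$. Choose $J\subseteq\{1,\ldots,k\}$ so that the rows $(\tau_{ij})_j$ with $i\in J$ form a basis of the row space over $\mathcal K$.

\emph{The equations outside $J$ are redundant.} Let $l\in\{1,\ldots,k\}\setminus J$ and write $\tau_{lj}=\sum_{i\in J}c_{li}\tau_{ij}$ with $c_{li}\in\mathcal K$. By \eqref{eq:expand}, the difference $F_l-\sum_{i\in J}c_{li}F_i$ is a rational function on $\mathcal Z$. It vanishes along $\gamma$, so it is zero. Wherever the $c_{li}$ are defined, the equations $F_i=0$ for $i\in J$ therefore imply all the others.

\emph{The equation $F_0=0$ is independent of them.} By Fact~\ref{fact:ax} and \eqref{eq:expand}, the $\omega_i$ with $i\in J$ are linearly independent over $\mathcal M$. By Fact~\ref{fact:ax} again, there is an $\mathcal M$-linear functional on the span of the $\theta(v_j)$ which sends $\theta(v_j)$ to $v_j'/v_j$, where the prime denotes the derivative in $x$. It sends $\omega_i$ to $-u_i'+u_i'=0$ for $i\ge1$, and $\omega_0$ to $1/x\ne0$. So the $\omega_i$ with $i\in J\cup\{0\}$ are linearly independent.

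Now choose coordinates $w_1,\ldots,w_r$ forming a transcendence basis of $\mathcal K$ over $\R$. For all but countably many $x$, they are local analytic coordinates on $\mathcal Z$ at $\gamma(x)$, and all the $c_{li}$ are defined there. The chain rule gives
\[
\omega_i=\sum_{a=1}^r\Big(\frac{\partial F_i}{\partial w_a}\circ\gamma\Big)\,\mathrm dw_a.
\]
Hence the matrix $(\partial F_i/\partial w_a)\circ\gamma$, with rows indexed by $J\cup\{0\}$, has full row rank over $\mathcal M$. It then has full row rank at $\gamma(x)$ for all but countably many $x$. Fix an $x$ outside all these exceptional sets. By the implicit function theorem, there are points of $\mathcal Z$ arbitrarily close to $\gamma(x)$ with $F_i=0$ for $i\in J$ and $F_0\ne0$. Such points lie in $\Sigma$ and have $y\ne\ln x$, which is the desired contradiction.
\end{proof}

\end{document}
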